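# Two walkers suffice: necessary and sufficient conditions for Wright–Fisher limits of finite voter models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Choi and Cox gave two sufficient mixing conditions for the densities of finite voter models to converge to the Wright–Fisher diffusion. We give necessary and sufficient conditions, with no assumption of reversibility, symmetry or bounded rates. Convergence holds if and only if the meeting time of two stationary walkers is asymptotically exponential, and if and only if a walker with a typical starting point mixes faster than two walkers meet. In particular, it suffices that the relaxation time be negligible compared with the mean meeting time. We also extend the known mean-field theorems for the full coalescence time and the consensus time, and prove a conjecture of Hermon.

## 1. Introduction

### 1.1 Setting

Let $q$ be an irreducible $Q$-matrix on a finite set $E$ with $|E|\ge2$. Let $\pi$ be its stationary law, $P_t=e^{tq}$, and $\Pi f=\pi(f)$. Norms and inner products refer to $\pi$.

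In the voter model $\xi_t\in\{0,1\}^E$, site $x$ copies site $y$ at rate $q(x,y)$. Its density is $Y_t=\pi(\xi_t)$. The Wright–Fisher diffusion $W$ has generator $\frac12x(1-x)\frac{d^2}{dx^2}$.

Let $X^1,X^2,\dots$ be independent stationary $q$-chains indexed by $\mathbb R$, and put
$$M_{ij}=\inf\{t\ge0:X^i_t=X^j_t\},\qquad M=M_{12},\qquad T=\mathbb EM,\qquad m(t)=\mathbb P(M\le t).$$
We use three distances to stationarity:
$$d(t)=\max_x\|P_t(x,\cdot)-\pi\|_{\rm TV},\qquad \beta(t)=\sum_x\pi(x)\|P_t(x,\cdot)-\pi\|_{\rm TV},$$
$$\rho(t)=\max_{\|f\|_\infty\le1}\|P_tf-\pi(f)\|_2.$$
Clearly $\rho^2\le4\beta\le4d$. Define
$$t_{\rm mix}=\inf\{t:d(t)\le 1/(2e)\},\qquad t_{\rm rel}=\inf\{t:\|P_t-\Pi\|_{2\to2}\le1/e\}.$$
For reversible chains, $t_{\rm rel}$ is the inverse spectral gap. For all chains,
$$t_{\rm rel}\le3t_{\rm mix}.\tag{1}$$
Indeed, $P_{3t_{\rm mix}}-\Pi=(P_{t_{\rm mix}}-\Pi)^3$ has norm at most $e^{-3}$ on $L^\infty$ and at most $2$ on $L^1$. By interpolation its norm on $L^2$ is at most $\sqrt{2e^{-3}}<1/e$.

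Write $\pi_{\max}=\max_x\pi(x)$, $\pi_{\min}=\min_x\pi(x)$, $\pi_{\rm diag}=\sum_x\pi(x)^2$ and $q_{\max}=\max_x|q(x,x)|$. Let $H_y$ be the hitting time of $y$, and $t_{\rm hit}=\max_{x,y}\mathbb E_xH_y$. Limits are taken along a sequence $(E_n,q^{(n)})$, and we usually suppress $n$.

### 1.2 Previous results

Extending Cox's theorem for tori [6], Chen, Choi and Cox [4, Theorem 2.2] proved that $Y_{T\cdot}\Rightarrow W$ for Bernoulli product initial laws, provided $\pi_{\rm diag}\to0$ and one of the following holds:

* **(i)** $t_{\rm mix}=o(T)$;
* **(ii)** the chains are reversible and $t_{\rm rel}\log(e\vee T\pi_{\max}q_{\max})=o(T)$.

Their Theorem 2.1 characterizes convergence through the quadratic variation of $Y$, which amounts to a condition on four chains. Their Theorem 4.1 shows that asymptotic exponentiality of $M$ is equivalent to convergence of the *second moment* of $Y$. Chen and Cox [5] treated multi-type models under mixing conditions of the same two kinds.

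For the time at which coalescing walkers started from all sites have merged, the following is known.

* Oliveira [13] proved mean-field behaviour for transitive reversible chains with $t_{\rm mix}=o(T)$. Hermon [8] showed that $t_{\rm rel}=o(T)$ suffices in that class, and conjectured an extension to non-transitive chains.
* For general chains, Oliveira [13, Theorem 1.2] requires $\alpha\to0$ and $\alpha\log(1/\alpha)\log^4|E|\to0$, where $\alpha=(1+q_{\max}t_{\rm mix})\pi_{\max}$.
* For lazy walks on undirected graphs, Kanade, Mallmann-Trenn and Sauerwald [9] showed that the coalescence time has the *order* of the worst-case meeting time when the latter is at least $t_{\rm mix}\log^2|E|$. They also showed that this threshold is sharp.

### 1.3 New results

**Theorem 1.** For any sequence of finite irreducible chains and any constants $\gamma_n>0$, the following are equivalent.

* **(a)** $M/\gamma_n\Rightarrow\mathrm{Exp}(1)$.
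* **(b)** $\mathbb P(M>\gamma_n)\to e^{-1}$, and $\rho(t\gamma_n)\to0$ for every $t>0$.
* **(c)** $\mathbb P(M>\gamma_n)\to e^{-1}$, and $\beta(t\gamma_n)\to0$ for every $t>0$.
* **(d)** For every $k$, the partition process of $k$ coalescing chains with independent $\pi$-distributed starting points, sped up by $\gamma_n$, converges to Kingman's $k$-coalescent.
* **(e)** $\pi_{\max}\to0$, and for all initial laws under which $Y_0$ converges in distribution, $Y_{\gamma_n\cdot}$ converges to $W$ started from the limiting law.
* **(f)** For some $u\in(0,1)$, under the Bernoulli$(u)$ product initial law, $Y_{\gamma_n\cdot}$ converges to $W$ started at $u$.

Convergence of processes is in distribution for the Skorokhod $J_1$ topology.

The implication (f)⇒(a) is in [4]. The main new points are its converse and the criteria (b) and (c). Thus convergence of the second moment forces convergence of the whole process, and mixing is necessary as well as sufficient.

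The theorem also decides whether any suitable time scale exists. Let $\theta_n=\inf\{t\ge0:\mathbb P(M>t)\le e^{-1}\}$. The function $m$ is continuous on $[0,\infty)$, and (a) forces $\gamma_n\sim\theta_n$. Hence (f) holds on some time scale if and only if $\theta_n>0$ eventually and $\beta(t\theta_n)\to0$ for all $t>0$.

**Theorem 2.** If $t_{\rm rel}=o(T)$, then (a)–(f) hold with $\gamma_n=T$. Conversely, for transitive chains, reversible or not, (f) on any time scale implies $t_{\rm mix}=o(T)$, and hence $t_{\rm rel}=o(T)$.

By (1), this contains both (i) and (ii). It removes the logarithm, the reversibility assumption and the hypothesis $\pi_{\rm diag}\to0$.

Now start one coalescing chain at every site, and let $\tau_j$ be the first time at most $j$ particles remain. Let $\zeta_2,\zeta_3,\dots$ be independent exponential variables, with $\zeta_i$ of rate $\binom i2$.

**Theorem 3.** Assume one of the following:

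* **(A)** $\big(t_{\rm mix}+\sqrt{t_{\rm rel}T}\,\big)\log|E|=o(T)$;
* **(B)** the chains are reversible, $t_{\rm rel}=o(T)$ and $t_{\rm hit}=O(T)$.

Then $\tau_j/T\Rightarrow\sum_{i>j}\zeta_i$ and $\mathbb E\tau_j/T\to2/j$ for every $j\ge1$. For deterministic initial configurations with $Y_0\to u$, the voter consensus time divided by $T$ converges in distribution to the absorption time of $W$ started at $u$, and the means converge.

By (1), condition (A) holds whenever $t_{\rm mix}\log^2|E|=o(T)$. Oliveira's condition for general chains implies $t_{\rm mix}\log^4|E|=o(T)$, because $T\ge(1-\pi_{\rm diag})^2/(4\pi_{\max}q_{\max})$ by [4, Section 2]. So (A) is weaker, although [13] also gives rates of convergence and we do not. Section 7 shows that $o(T)$ cannot be replaced by $O(T)$ in (A).

Case (B) gives the statement conjectured in the introduction of [8].

**Corollary 4.** Suppose the chains are reversible, $\pi_{\max}=O(\pi_{\min})$, $\max_x\mathbb E_\pi H_x=O(\min_x\mathbb E_\pi H_x)$ and $t_{\rm rel}=o(t_{\rm hit})$. Then the conclusions of Theorem 3 hold.

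Our main tool is the positive semidefiniteness of the matrix of meeting probabilities. It gives a universal bound on triple meetings. Applied to the chain and its time reversal together, it gives a trace inequality that forces mixing.

The other ingredients are familiar. We use blocks separated by gaps as in Aldous [1], weak correlations between pairs of walkers as in Oliveira [13], and moment duality as in Cox [6]. The square-root term in (A) is modelled on [9].

## 2. Preliminaries

### 2.1 Standard facts

The graphical construction [11] provides coalescing $q$-chains $(Z^x_t)_{x\in E}$ with $Z_0^x=x$. For a voter model started at $\xi$,
$$(\xi_t(x))_{x\in E}\overset{d}{=}(\xi(Z^x_t))_{x\in E}.\tag{2}$$

A coalescing system can also be built from independent chains labelled $1,\dots,k$. Kill chain $j$ when it first meets a living chain of smaller label, and merge their blocks. In this *killing construction*, if two of the independent paths have met by time $t$, then at least one of the two chains is dead at time $t$.

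Let $D^k_t$ be the number of blocks of Kingman's $k$-coalescent. For $t>0$, these variables increase in law to the finite variable $D^\infty_t=\min\{j\ge1:\sum_{i>j}\zeta_i\le t\}$. The Wright–Fisher moment duality (see [4, Section 7]) is
$$\mathbb E_uW_t^k=\mathbb E\,u^{D^k_t}.\tag{3}$$

### 2.2 Meeting kernels

A kernel $K$ acts on $L^2(\pi)$ by $Kf(x)=\sum_yK(x,y)f(y)\pi(y)$. Define
$$\Phi_t(x,y)=\mathbb P(X^1,X^2\text{ meet in }[0,t]\mid X^1_0=x,\ X^2_0=y).$$
Define $\widehat\Phi_t$ in the same way with $[-t,0]$ in place of $[0,t]$. It is the kernel $\Phi_t$ of the time-reversed chain. For an interval $I$, put
$$h_I=\mathbb P(X^1,X^2\text{ meet in }I\mid X^1).$$
This is a function of the path of $X^1$ on $I$. We have
$$\Phi_t1(X^1_0)=\mathbb E[h_{[0,t]}\mid X^1_0],\qquad \widehat\Phi_t1(X^1_0)=\mathbb E[h_{[-t,0]}\mid X^1_0],\tag{4}$$
and both variables have mean $m(t)$.

**Lemma 5.** The operators $\Phi_t$ and $\widehat\Phi_t$ are symmetric and positive semidefinite. Moreover,
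$$\mathbb P(M_{12}\le t,\ M_{13}\le t)=\mathbb Eh_{[0,t]}^2\le2m(t)^{3/2},\tag{5}$$
$$\operatorname{tr}(\Phi_t\widehat\Phi_t)=2m(t)-m(2t).\tag{6}$$

*Proof.* Give the sites independent fair signs, independently of $Z$, and let $\sigma(x)$ be the sign of $Z^x_t$. Then
$$\Phi_t(x,y)=\mathbb P(Z^x_t=Z^y_t)=\mathbb E[\sigma(x)\sigma(y)].$$
Hence $\Phi_t$ is symmetric and positive semidefinite. The same argument applies to the reversed chain. By Cauchy–Schwarz, for every $x$,
$$\Phi_t1(x)=\mathbb E[\sigma(x)\pi(\sigma)]\le\big(\mathbb E[\pi(\sigma)^2]\big)^{1/2}=m(t)^{1/2}.$$

The equality in (5) holds because $X^2$ and $X^3$ are independent given $X^1$. The variable $X^3_{M_{12}}$ has law $\pi$ and is independent of $(X^1,X^2)$. The strong Markov property therefore gives
$$\mathbb P(M_{12}\le M_{13}\le t)\le\mathbb E\big[\Phi_t1(X^1_{M_{12}});\,M_{12}\le t\big]\le m(t)^{3/2}.$$
Exchanging the labels 2 and 3 proves (5).

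Finally, $\operatorname{tr}(\Phi_t\widehat\Phi_t)=\sum_{x,y}\pi(x)\pi(y)\Phi_t(x,y)\widehat\Phi_t(x,y)$. By the Markov property at time $0$, this is the probability of meeting both in $[-t,0]$ and in $[0,t]$. Inclusion–exclusion gives (6). ∎

**Lemma 6.** Let $A,B$ be symmetric positive semidefinite operators on a finite-dimensional real Hilbert space. For any vectors $e_1,\dots,e_r$,
$$\Big(\sum_i\langle Ae_i,Be_i\rangle\Big)^2\le\operatorname{tr}(AB)\sum_{i,j}\langle e_i,Ae_j\rangle\langle e_i,Be_j\rangle.$$

*Proof.* Put $u_i=A^{1/2}e_i$, $v_i=B^{1/2}e_i$ and $S=\sum_iu_i\langle v_i,\cdot\rangle$. The Hilbert–Schmidt inner product of $S$ with $A^{1/2}B^{1/2}$ is
$$\sum_i\langle u_i,A^{1/2}B^{1/2}v_i\rangle=\sum_i\langle Ae_i,Be_i\rangle.$$
Their squared Hilbert–Schmidt norms are $\sum_{i,j}\langle u_i,u_j\rangle\langle v_i,v_j\rangle$ and $\operatorname{tr}(AB)$. Apply Cauchy–Schwarz. ∎

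## 3. Exponential meeting times force mixing

In Sections 3 and 4 we multiply $q^{(n)}$ by $\gamma_n$, so that $\gamma_n=1$.

We prove (a)⇒(b). Assume that $m(t)\to1-e^{-t}$ for every $t$. By (6),
$$\operatorname{tr}(\Phi_\delta\widehat\Phi_\delta)\to(1-e^{-\delta})^2\le\delta^2\qquad(\delta>0).\tag{7}$$
We first show that the constant function is almost fixed by both $\Phi_\delta/\delta$ and $\widehat\Phi_\delta/\delta$. A failure of mixing then produces a second such function, which contradicts (7).

**Step 1: the constant function.** Let $v(\delta)=\limsup_n\mathbb Eh_{[0,\delta]}^2$. By the Markov property, (4), and Lemma 6 with the single vector $1$,
$$\mathbb E[h_{[-\delta,0]}h_{[0,\delta]}]=\langle\widehat\Phi_\delta1,\Phi_\delta1\rangle\le m(\delta)\sqrt{\operatorname{tr}(\Phi_\delta\widehat\Phi_\delta)}.$$
The limit of the right side is at most $\delta^2$. Since $h_{[-\delta,\delta]}\le h_{[-\delta,0]}+h_{[0,\delta]}$, stationarity gives
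$$v(2\delta)\le2v(\delta)+2\delta^2.$$
Thus $w(\delta)=v(\delta)/\delta-\delta$ satisfies $w(2\delta)\le w(\delta)$. By (5), $w(\delta)\le2\sqrt\delta$. Hence $w(\delta)\le w(2^{-j}\delta)\le2\sqrt{2^{-j}\delta}$ for every $j$, and so
$$v(\delta)\le\delta^2.\tag{8}$$

Put $A=\Phi_\delta/\delta$ and $B=\widehat\Phi_\delta/\delta$. By (4), Jensen's inequality and (8),
$$\limsup_n\|A1-1\|_2^2\le2-\frac{2(1-e^{-\delta})}{\delta}\le\delta.\tag{9}$$
The same bound holds for $B$.

**Step 2: a second function.** Suppose (b) fails. Then there are $t,c>0$ and, along a subsequence, functions $g=g_n$ with
$$\pi(g)=0,\qquad\|g\|_\infty\le2,\qquad\|P_tg\|_2\ge c.$$
We work along this subsequence. Constants $C$ below depend only on $t$ and $c$.

For $i=1,2$, the process $N^i_r=(P_{t-r}g)(X^i_r)$, $0\le r\le t$, is a martingale bounded by $2$. Fix a large integer $J$ and put $\delta=t/(2J)\le1$. Divide $[0,t]$ into $J$ intervals of length $2\delta$. By orthogonality of increments, one of them, say $I=[s-\delta,s+\delta]$, satisfies
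$$\mathbb E(N^i_{s+\delta}-N^i_{s-\delta})^2\le4/J=8\delta/t.$$
Here $s$ may depend on $n$. By Doob's inequality, $O_i=\sup_{r\in I}|N^i_r-N^i_s|$ satisfies $\mathbb EO_i^2\le128\delta/t$.

Let $f=P_{t-s}g$. Then $\pi(f)=0$, $\|f\|_\infty\le2$ and $\|f\|_2\ge\|P_tg\|_2\ge c$. If the two chains meet at a time $r\in I$, then $N^1_r=N^2_r$, and therefore
$$|f(X^1_s)-f(X^2_s)|\le O_1+O_2.$$
Consequently the function $\Delta=Af-f\cdot A1$ satisfies
$$\|\Delta\|_1\le\frac1\delta\sum_{x,y}\pi(x)\pi(y)\Phi_\delta(x,y)|f(x)-f(y)|\le\frac2\delta\,\mathbb E[O_1h_{[s,s+\delta]}].$$
Cauchy–Schwarz and (8) give $\limsup_n\|\Delta\|_1\le C\sqrt\delta$.

Pointwise, $|\Delta|\le4A1\le4+4|A1-1|$. Hence
$$\|\Delta\|_2^2\le4\|\Delta\|_1+4\|\Delta\|_2\|A1-1\|_2,$$
which implies $\|\Delta\|_2^2\le8\|\Delta\|_1+16\|A1-1\|_2^2$. Together with (9), this yields
$$\limsup_n\|Af-f\|_2\le C\delta^{1/4}.$$
Using $[s-\delta,s]$ in place of $[s,s+\delta]$ gives the same bound for $\|Bf-f\|_2$.

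**Step 3: contradiction.** The vectors $e_1=1$ and $e_2=f/\|f\|_2$ are orthonormal. For large $n$, both $Ae_i$ and $Be_i$ are within $C\delta^{1/4}$ of $e_i$. By (7), $\lim_n\operatorname{tr}(AB)\le1$. For small $\delta$, Lemma 6 therefore gives
$$(2-C\delta^{1/4})^2\le2+C\delta^{1/4}.$$
This is false when $J$ is large. Thus (a) implies (b). ∎

## 4. The remaining implications of Theorem 1

### 4.1 (b) implies (a) and (d)

Write $\mathbf X=(X^1,\dots,X^k)$. Let $U$ and $V$ be bounded in absolute value by $1$, with $U$ determined by $\mathbf X$ up to time $s$ and $V$ determined by $\mathbf X$ from time $s+\varepsilon$ on. Then
$$|\operatorname{Cov}(U,V)|\le k\rho(\varepsilon).\tag{10}$$
To see this, let $\varphi(\mathbf x)=\mathbb E[V\mid\mathbf X_{s+\varepsilon}=\mathbf x]$. The left side of (10) is at most $\|(P_\varepsilon^{\otimes k}-\Pi^{\otimes k})\varphi\|_2$, and
$$P_\varepsilon^{\otimes k}-\Pi^{\otimes k}=\sum_{i=1}^k\Pi^{\otimes(i-1)}\otimes(P_\varepsilon-\Pi)\otimes P_\varepsilon^{\otimes(k-i)}.$$
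Each summand applies $P_\varepsilon-\Pi$ in one coordinate to a function bounded by $1$, so it contributes at most $\rho(\varepsilon)$.

Assume (b). The interval $[0,1]$ contains $N$ intervals of length $1/(2N)$ separated by gaps of that length. By (10),
$$\mathbb P(M>1)\le\big(1-m(1/(2N))\big)^N+o(1).$$
Thus $\limsup_nm(1/(2N))\le1-e^{-1/N}$, and so
$$\lim_{\varepsilon\downarrow0}\limsup_nm(\varepsilon)=0.\tag{11}$$

Fix $k$, $N$ and $\delta>0$. Let $G_l$ be the set of pairs from $\{1,\dots,k\}$ that meet during $[(l-1)\delta,l\delta]$. Then $G_1,\dots,G_N$ are asymptotically independent. Indeed, deleting the last $\varepsilon$ time units of each interval changes some $G_l$ with probability at most $Nk^2m(\varepsilon)$. The modified sets are asymptotically independent by (10), and we let $\varepsilon\downarrow0$ using (11).

For $k=2$ this gives $\mathbb P(M>j/N)=\mathbb P(M>1/N)^j+o(1)$ for all fixed $j$ and $N$. The case $j=N$ shows that $\mathbb P(M>1/N)\to e^{-1/N}$, and (a) follows.

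Next take positive rationals $t_{ij}$, for $i<j\le k$, all multiples of $\delta$. Put $\Gamma_l=\{ij:t_{ij}\ge l\delta\}$. Then
$$\{M_{ij}>t_{ij}\text{ for all }i<j\}=\bigcap_l\{G_l\cap\Gamma_l=\emptyset\}.$$
Two given distinct pairs both lie in $G_l$ with probability at most $2m(\delta)^{3/2}$. This follows from (5) if the pairs overlap, and from independence otherwise. The Bonferroni inequalities and (a) give
$$\mathbb P(G_l\cap\Gamma_l=\emptyset)=1-|\Gamma_l|\delta+O_k(\delta^{3/2})+o(1).$$
There are $O(1/\delta)$ nonempty sets $\Gamma_l$, and $\sum_l|\Gamma_l|\delta=\sum t_{ij}$. Letting $n\to\infty$ and then $\delta\to0$, we find that the probability of the intersection tends to $\exp(-\sum t_{ij})$. Hence $(M_{ij})_{i<j\le k}$ converges in law to a family of independent $\mathrm{Exp}(1)$ variables.

When the $M_{ij}$ are distinct and positive, the killing construction follows a deterministic rule: at time $M_{ij}$, merge the blocks of $i$ and $j$ if each is the least element of its block. This rule is continuous, as a map into Skorokhod space, at vectors with distinct positive coordinates. With independent exponential inputs it produces Kingman's coalescent, by lack of memory. This proves (d).

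The case $k=2$ of (d) gives (a). By Section 3, conditions (a), (b) and (d) are therefore equivalent.

### 4.2 These conditions are equivalent to (c)

Since $\rho^2\le4\beta$, (c) implies (b). Conversely, assume (b) and (d), and fix $t>0$ and $k$. Let $U_1,\dots,U_k$ be independent with law $\pi$, independent of $Z$, and set
$$r(x)=\mathbb P\big(Z^x_t\notin\{Z^{U_1}_t,\dots,Z^{U_k}_t\}\big).$$
For every $S\subseteq E$ we have $P_t(x,S)\le k\pi(S)+r(x)$. So $P_t(x,\cdot)$ is the sum of a measure dominated by $k\pi$ and a measure of mass at most $r(x)$. Integrating $P_tf-\pi(f)$, where $\|f\|_\infty\le1$, gives
$$|P_{2t}f(x)-\pi(f)|\le k\rho(t)+2r(x).$$
Therefore $\beta(2t)\le k\rho(t)/2+\pi(r)$.

Now $\pi(r)$ is the probability that a given member of a sample of size $k+1$ is a singleton at time $t$. By exchangeability, it is at most the expected number of blocks divided by $k+1$. Thus
$$\limsup_n\beta(2t)\le\frac{\mathbb ED^{k+1}_t}{k+1}.$$
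The right side tends to zero as $k\to\infty$, because $D^\infty_t$ is finite. This proves (c).

### 4.3 These conditions are equivalent to (e) and (f)

Assume (a)–(d). Then $\pi_{\max}^2\le m(0)\to0$. Let $L_t$ be the set of living labels in the killing construction for $X^1,\dots,X^k$. By (2),
$$\mathbb E_\xi Y_t^k=\mathbb E\prod_{i\in L_t}\xi(X^i_t).$$
For $0<\varepsilon<t$ we have $\mathbb P(L_t\ne L_{t-\varepsilon})\le k^2m(\varepsilon)$. Apply (10) to $\mathbf 1\{L_{t-\varepsilon}=S\}$ and $\prod_{i\in S}\xi(X^i_t)$, and sum over $S$. This gives
$$\big|\mathbb E_\xi Y_t^k-\mathbb E[\pi(\xi)^{|L_t|}]\big|\le2k^2m(\varepsilon)+2^kk\rho(\varepsilon).$$
By (d), $|L_t|\Rightarrow D^k_t$. Using (3), (11) and polynomial approximation, we obtain
$$\sup_\xi\big|\mathbb E_\xi\varphi(Y_t)-\mathbb E_{\pi(\xi)}\varphi(W_t)\big|\to0\qquad(\varphi\in C[0,1]).$$
The Markov property of the voter model and the Feller property of $W$ now give convergence of finite-dimensional distributions, by induction on the number of times.

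For tightness, note that $\mathbb E_\xi Y_s=\pi(\xi)$. Comparing two coalescing chains with two independent chains gives $\mathbb E_\xi Y_s^2\le\pi(\xi)^2+m(s)$. Hence
$$\sup_\xi\mathbb E_\xi(Y_s-Y_0)^2\le m(s).$$
By the strong Markov property and (11), $Y_{\sigma_n+s_n}-Y_{\sigma_n}\to0$ in $L^2$ for any bounded stopping times $\sigma_n$ and any $s_n\downarrow0$. Since $Y$ is bounded, Aldous's criterion [7, Section 3.8] gives tightness. This proves (e).

Under the Bernoulli$(u)$ law, $\mathbb EY_0=u$ and $\operatorname{Var}Y_0\le\pi_{\max}$. So (e) implies (f). Finally, under this law (2) and (3) give
$$\mathbb E[Y_t(1-Y_t)]=u(1-u)\mathbb P(M>t),\qquad\mathbb E_u[W_t(1-W_t)]=u(1-u)e^{-t}.$$
Thus (f) implies (a), and Theorem 1 is proved. ∎

## 5. The relaxation-time criterion

We return to the original time scale.

**Lemma 7.** There is an absolute constant $\kappa\ge1$ such that, whenever $t_{\rm rel}\le T$,
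$$\frac{s}{6T}\le m(s)\le\frac{170s}{T}\qquad(t_{\rm rel}\le s\le T),\tag{12}$$
$$\mathbb P(M>132jT)\le0.87^j\qquad(j\in\mathbb N),\tag{13}$$
$$\mathbb Eh_{[0,L]}^2\le\kappa(L/T)^2\qquad\big(L\ge\sqrt{t_{\rm rel}T}\big).\tag{14}$$

*Proof.* Markov's inequality gives $m(2T)\ge1/2$. Covering $[0,2T]$ by at most $3T/s$ intervals of length $s$ proves the lower bound in (12).

The operator $P_t$ preserves the constants and their orthogonal complement. Hence
$$\|P_t^{\otimes2}-\Pi^{\otimes2}\|_{2\to2}=\|P_t-\Pi\|_{2\to2}\le e^{-\lfloor t/t_{\rm rel}\rfloor}.$$
Let $s\ge t_{\rm rel}$. Let $V_1$ be a bounded function of $(X^1,X^2)$ on $[0,s]$, and let $V_l$ be its translate to $[(l-1)s,ls]$. For $l'>l$, the Markov property gives $|\operatorname{Cov}(V_l,V_{l'})|\le e^{-(l'-l-1)}\operatorname{Var}V_1$. Therefore
$$\operatorname{Var}(V_1+\dots+V_N)\le5N\,\mathbb EV_1^2.\tag{15}$$

Take $V_1=\mathbf 1\{M\le s\}$ and $N=\lceil20/m(s)\rceil$. Chebyshev's inequality gives $\mathbb P(M>Ns)\le1/4$. Consider the contraction of $L^2(\pi\otimes\pi)$ defined by
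$$K\varphi(x,y)=\mathbb E_{x,y}[\varphi(X^1_{Ns},X^2_{Ns});\,M>Ns].$$
Since $\|K1\|_2^2\le\mathbb P(M>Ns)\le1/4$, we have
$$\|KP_s^{\otimes2}\|_{2\to2}\le\|K1\|_2+e^{-1}<0.87.$$
It follows that
$$\mathbb P(M>j(N+1)s)\le\langle1,(KP_s^{\otimes2})^j1\rangle\le0.87^j.$$
As $(N+1)s\le22s/m(s)$, summing over $j$ gives $T\le170s/m(s)$. This completes (12). Taking $s=T$ and using $m(T)\ge1/6$ gives (13).

For (14), take $s=t_{\rm rel}$, $V_1=h_{[0,s]}$ and $N=\lceil L/s\rceil\le2L/s$. Then $h_{[0,L]}\le V_1+\dots+V_N$. By (15), (5) and (12),
$$\mathbb Eh_{[0,L]}^2\le N^2m(s)^2+10Nm(s)^{3/2}\le C\Big(\frac{L^2}{T^2}+\frac LT\sqrt{\frac{t_{\rm rel}}T}\Big),$$
with $C$ absolute. Finally, $\sqrt{t_{\rm rel}/T}\le L/T$. ∎

**Proof of Theorem 2.** Suppose $t_{\rm rel}=o(T)$. For large $n$, (12) gives $m(T/340)\le1/2$. So the quantile $\theta_n$ of Section 1.3 satisfies $\theta_n\ge T/340$ and $\mathbb P(M>\theta_n)=e^{-1}$. For each $t>0$,
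$$\rho(t\theta_n)\le e^{-\lfloor t\theta_n/t_{\rm rel}\rfloor}\to0.$$
By Theorem 1, $M/\theta_n\Rightarrow\mathrm{Exp}(1)$. These variables are uniformly integrable by (13), so $T/\theta_n\to1$. Thus (a) holds with $\gamma_n=T$, and so do (b)–(f).

For transitive chains $\beta=d$, so (c) gives $t_{\rm mix}=o(\gamma_n)$. Since $T\ge\gamma_n\mathbb P(M>\gamma_n)\sim\gamma_n/e$, we get $t_{\rm mix}=o(T)$. ∎

## 6. Full coalescence and consensus

**Proposition 8.** There are absolute constants $c_0,C>0$ such that, if $t_{\rm rel}\le c_0T$, then for all $k\ge1$,
$$\mathbb E\tau_k\le C\Big(\frac Tk+\big(t_{\rm mix}+\sqrt{t_{\rm rel}T}\,\big)\log|E|\Big).$$

*Proof.* Put $a=1/(24\kappa)$, $c_0=a^2/4$, $c=a/192$ and $R=a\sqrt{T/t_{\rm rel}}\ge2$. For $k\ge2$, let $r=\min(k,\lfloor R\rfloor)$ and $L=aT/r$. Then
$$\sqrt{t_{\rm rel}T}\le L\le T,\qquad L\le T/k+2\sqrt{t_{\rm rel}T}.$$

*Many disjoint pairs meet.* Take $r$ independent stationary chains, and join two of them by an edge if they meet in $[0,L]$. By (12) and (14), a given pair forms an isolated edge with probability at least
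$$m(L)-2r\,\mathbb Eh_{[0,L]}^2\ge\frac a{6r}-\frac{2\kappa a^2}r=\frac a{12r}.$$
So the expected number of isolated edges is at least $ar/48$. From $k$ chains we can form $\lfloor k/r\rfloor\ge k/(2r)$ disjoint groups of size $r$. The isolated edges of the groups are disjoint pairs that meet by time $L$, and their expected number is at least $2ck$.

*Arbitrary starting points.* Let $b$ be an absolute constant multiple of $t_{\rm mix}$ with $d(b)\le c$. Start $k$ independent chains at arbitrary sites. Independently for each chain, couple its path after time $b$ with a stationary path, with failure probability at most $c$. Each failure spoils at most one of the disjoint pairs above. In the killing construction, each unspoiled pair contains a dead chain at time $b+L$.

Write $N_t$ for the number of particles, and put $\ell(k)=b+2\sqrt{t_{\rm rel}T}+T/k$. We have shown that, from any configuration of $k\ge2$ particles,
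$$\mathbb EN_{\ell(k)}\le(1-c)k.$$

*Iteration.* Now let $k\ge1$ and start with at most $2k$ particles. Since $\ell$ and $N_t$ are nonincreasing, the Markov property gives
$$\mathbb E[N_{j\ell(k)};\,N_{j\ell(k)}>k]\le2k(1-c)^j.$$
Hence the expected time until at most $k$ particles remain is at most $2\ell(k)/c$. Sum this bound over the values $k,2k,4k,\dots$ that are smaller than $|E|$. ∎

For case (B) we use two known bounds. For every finite irreducible reversible chain, with $C$ absolute,
$$\mathbb E\tau_k\le C(t_{\rm hit}/k+t_{\rm mix})\qquad\text{(Oliveira [12, Theorem 1.2])},$$
$$t_{\rm mix}\le Ct_{\rm rel}\log(e+t_{\rm hit}/t_{\rm rel})\qquad\text{(Hermon [8, Theorem 1])}.$$

**Proof of Theorem 3.** Proposition 8 in case (A), and these two bounds in case (B), give
$$t_{\rm mix}=o(T),\qquad\mathbb E\tau_1=O(T),\qquad\lim_{k\to\infty}\limsup_n\mathbb E\tau_k/T=0.\tag{16}$$
By Theorem 2, (a)–(f) hold with $\gamma_n=T$. Rescale time so that $T=1$.

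Let $S_t=\{Z^x_t:x\in E\}$ and $S^k_t=\{Z^{U_1}_t,\dots,Z^{U_k}_t\}$, with the $U_i$ as in Section 4.2. For every increasing function $\varphi:2^E\to[0,1]$ and $0<2s<t$,
$$\mathbb E\varphi(S^k_t)\le\mathbb E\varphi(S_t)\le\mathbb E\varphi(S^k_{t-2s})+\mathbb P(\tau_k>s)+kd(s).\tag{17}$$

The first inequality holds because $S^k_t\subseteq S_t$. For the second, on $\{\tau_k\le s\}$ list $S_s$ as $k$ sites, with repetitions if needed, and use the killing construction during $[s,2s]$. Then $S_{2s}$ is contained in the set of endpoints of $k$ independent chains, whose joint law is within $kd(s)$ of $\pi^{\otimes k}$ in total variation. The Markov property at time $2s$ and monotonicity in the initial set give (17).

By (16), the last two terms of (17) vanish when we let $n\to\infty$ and then $k\to\infty$.

First take $\varphi(S)=\mathbf 1\{|S|>j\}$, so that $\mathbb E\varphi(S_t)=\mathbb P(\tau_j>t)$. By (d),
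$$\lim_k\lim_n\mathbb E\varphi(S^k_t)=\mathbb P\Big(\sum_{i>j}\zeta_i>t\Big).$$
This is continuous in $t$. Letting $s\downarrow0$ in (17) proves $\tau_j\Rightarrow\sum_{i>j}\zeta_i$.

Next take $\varphi(S)=1-\prod_{x\in S}\xi_0(x)$. By (2), $1-\mathbb E\varphi(S_t)=\mathbb P(\xi_t\equiv1)$ and $1-\mathbb E\varphi(S^k_t)=\mathbb EY_t^k$. By (e) and (3),
$$\lim_k\lim_n\mathbb EY_t^k=\mathbb P_u(W_t=1)=\mathbb E\,u^{D^\infty_t},$$
which is continuous in $t>0$. So (17) gives $\mathbb P(\xi_t\equiv1)\to\mathbb P_u(W_t=1)$. The same holds for opinion $0$, and therefore the consensus time converges in distribution.

Finally, monotonicity and the Markov property give $\mathbb P(\tau_1>s+t)\le\mathbb P(\tau_1>s)\mathbb P(\tau_1>t)$. Since $\mathbb E\tau_1$ is bounded, $\tau_1$ has uniformly exponential tails. It stochastically dominates every $\tau_j$ and the consensus time, so all the means converge. ∎

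**Proof of Corollary 4.** It suffices to prove $t_{\rm hit}=O(T)$, for then (B) holds. We use the standard facts [2, Chapters 2–3], [10, Chapter 10]
$$t_{\rm hit}\le2\max_z\mathbb E_\pi H_z,\qquad\pi(z)\mathbb E_\pi H_z=\int_0^\infty(P_r(z,z)-\pi(z))\,dr.$$
Choose $K$, independent of $n$, with $\pi_{\max}\le K\pi_{\min}$ and $t_{\rm hit}\le K\min_z\mathbb E_\pi H_z$.

By reversibility, the integrand above is a nonnegative combination of exponentials with rates at least $1/t_{\rm rel}$. So for $s\ge t_{\rm rel}$, the expected time that two independent chains started at $z$ spend together in $[0,s]$ is
$$\int_0^s\sum_yP_r(z,y)^2\,dr\ge\frac1K\int_0^sP_{2r}(z,z)\,dr\ge\frac{1-e^{-2}}{2K}\,\pi(z)\mathbb E_\pi H_z\ge\frac{\pi_{\min}t_{\rm hit}}{3K^2}.$$
Two stationary chains spend expected time $2s\pi_{\rm diag}\le2s\pi_{\max}$ together in $[0,2s]$. The strong Markov property at $M$ therefore gives $m(s)\le6K^3s/t_{\rm hit}$.

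Take $s=t_{\rm hit}/(12K^3)$, which exceeds $t_{\rm rel}$ for large $n$. Then $m(s)\le1/2$, so $T\ge s/2$. ∎

## 7. Examples

### 7.1 The improvements are strict

Let $E=\{1,\dots,n\}\times\{0,1\}^J$. Resample the first coordinate uniformly at rate $1$. Independently, resample each bit from Bernoulli$(\varepsilon)$ at rate $\lambda\le1$. This chain is reversible, with $t_{\rm rel}=1/\lambda$.

The meeting time $M^\circ$ of the first coordinates is $0$ with probability $1/n$, and is otherwise exponential with rate $2/n$. For fixed $n,J,\lambda$, as $\varepsilon\downarrow0$ we have $\mathbb P(M\ne M^\circ)\to0$ and $T\to(n-1)/2$. The second limit holds because the mean meeting times solve a linear system that remains nonsingular at $\varepsilon=0$.

Choose $\varepsilon\le1/(nJ)$ so small that $\mathbb P(M\ne M^\circ)\le1/n$ and $|T-(n-1)/2|\le1$. Then (a) holds with $\gamma_n=T$.

* **Theorem 2 applies while (i) and (ii) both fail.** Take $\lambda=n^{-1/2}$ and $J=\lceil e^n\rceil$, so that $t_{\rm rel}=o(T)$. Starting from all ones, with probability tending to one some bit has not been resampled by time $n$. Under $\pi$, all bits vanish with probability at least $1-1/n$. Hence $t_{\rm mix}\ge n$ eventually, and (i) fails. Also $\log(T\pi_{\max}q_{\max})\sim n$, so (ii) fails.
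* **Theorem 1 applies while Theorem 2 does not.** Take $\lambda=n^{-2}$ and $J=1$. Then $t_{\rm rel}/T\to\infty$, yet the Wright–Fisher limit holds.

### 7.2 Condition (A) is sharp

Let $E=\{0,1,\dots,n\}$ with $n$ large, and put $p=1000/\log n$. Set $\pi(0)=p$, $\pi(x)=(1-p)/n$ for $x\ge1$, and $q(x,y)=\pi(y)$ for $y\ne x$. Then $t_{\rm rel}=1$, $t_{\rm mix}\le2$ and $\pi_{\rm diag}\sim p^2$.

A union bound gives $m(t)\le(1+2t)\pi_{\rm diag}$. Since $m(2T)\ge1/2$, we get $T\ge(1/8-o(1))p^{-2}$. By (12), $T\le170/m(1)\le170p^{-2}$. Thus
$$\big(t_{\rm mix}+\sqrt{t_{\rm rel}T}\,\big)\log|E|=O(T).$$

The number of particles decreases by one at a time. When $N\le np$ particles remain, it decreases at rate at most $N(p+N/n)\le2pN$. Therefore
$$\mathbb E\tau_1\ge\sum_{2\le N\le np}\frac1{2pN}\sim\frac{\log n}{2p}=500p^{-2}.$$
Hence $\liminf\mathbb E\tau_1/T\ge500/170>2$, and the conclusion of Theorem 3 fails. So $o(T)$ cannot be replaced by $O(T)$ in (A). The voter densities in this example still converge to $W$, by Theorem 2.

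More generally, Theorem 1 gives an exact answer, for samples of fixed size, to Aldous's question [3, Section 5] of how general the Kingman approximation is. This example shows that the full system needs a further hypothesis, such as (A) or (B).
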